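\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Graphs with prescribed regularity]{A short construction of graphs with
prescribed regularity and induced matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Castelnuovo-Mumford regularity, induced matching number,
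$2K_2$-free graph, coset complex.}
\subjclass[2020]{13F55, 05E40, 05E45, 05C70.}

\begin{abstract}
B\i y\i ko\u{g}lu and Civan proved that every pair of integers $n\geq k\geq 1$
occurs as the regularity and the induced matching number of a graph. Their
proof depends on a theorem of Januszkiewicz and \'Swi\k{a}tkowski from geometric
group theory. We give a short proof that uses no such result. We write down a
finite group whose relators are iterated squares, and take the disjointness
graph of the cosets of $n$ of its subgroups. A parity count shows that this
graph is $2K_2$-free, and an explicit cycle shows that its regularity is $n$.
The resulting examples are connected and work over all fields at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A basic theme of combinatorial commutative algebra is to compare the
homological invariants of an edge ideal with parameters of the underlying
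graph. Let $G=(V,E)$ be a graph, $\kk$ a field, and $I_G\subseteq \kk[V]$ the
ideal generated by the products $uv$ with $uv\in E$. The independent sets of $G$
form a simplicial complex $\Ind(G)$. By Hochster's formula, the
Castelnuovo-Mumford regularity of $\kk[V]/I_G$ is
\[
\reg_{\kk}(G)=\max\{j\colon \widetilde H_{j-1}(\Ind(G[S]);\kk)\neq 0
\text{ for some } S\subseteq V\},
\]
and we take this as the definition.

Katzman~\cite{MK} showed that the regularity is at least the induced matching
number $\im(G)$. B\i y\i ko\u{g}lu and Civan~\cite[Theorem 1.3]{BC} showed that
no other relation holds between the two numbers. Our purpose is to give a simple
proof of their theorem, in the following form.

\begin{theorem}\label{thm:pair}
Let $n\geq k\geq 1$ be integers. There is a connected graph $G(n,k)$ such that
$\im(G(n,k))=k$ and $\reg_{\kk}(G(n,k))=n$ for every field $\kk$.
\end{theorem}

All of the difficulty is in the case $k=1$, which asks for $2K_2$-free graphs of
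large regularity. In~\cite{BC} this case is quoted from Januszkiewicz and
\'Swi\k{a}tkowski~\cite{JS}, and $k$ is then raised by Lozin operations. The
construction in~\cite{JS} is an induction on dimension within a theory of
retractible complexes of groups. Related constructions appear
in~\cite{JS2,ABJ}. The simplest earlier route that we know is due to
Osajda~\cite{DO}. At each step of an induction, he takes a finite quotient of the
Davis complex of a right-angled Coxeter group and thickens it. His argument uses
residual finiteness, Helly properties of $\mathrm{CAT}(0)$ cube complexes, and an
averaging of cochains. Constantinescu, Kahle and Varbaro~\cite{CKV} adapted this
step so that it raises the regularity by exactly one in characteristic zero.

We prove the following directly, with no induction on $n$.

\begin{theorem}\label{thm:2K2}
For every $n\geq 1$ there is a $2K_2$-free graph $G_n$ such that the independent
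sets of $G_n$ have at most $n$ vertices, and $\Ind(G_n)$ carries a nonzero
$(n-1)$-dimensional cycle whose nonzero coefficients are $\pm1$.
\end{theorem}

The vertices of $G_n$ are cosets in a finite group $\Gamma$, and disjoint cosets
are adjacent. An induced $2K_2$ would give a closed walk in the Cayley graph of
$\Gamma$ whose image under two $\{0,1\}$-valued functions goes once around the
unit square. The relators of $\Gamma$ force every closed walk to go around an
even number of times. The only result that we quote in proving
Theorems~\ref{thm:pair} and~\ref{thm:2K2} is Schreier's lemma.

Several ingredients come from earlier work. Coset complexes of finite groups
generated by involutions, with retractions onto the subgroups spanned by some of
the generators, are the framework of~\cite{JS}; see~\cite[Appendix A]{BCD} for
this reading of it. Removing short cycles by successive elementary abelian
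extensions also goes back to~\cite{JS,ABJ}, and counting edges modulo two is the
usual device of mod $2$ homology covers. Otto~\cite{MO} constructs finite groups
without short cycles of cosets by another induction, based on amalgamation. Our
contribution is the explicit presentation in Definition~\ref{def:group} and the
parity argument in Propositions~\ref{prop:parity} and~\ref{prop:gapfree}, which
together replace the inductive machinery.

{\it The organization of the paper:} Section~\ref{sect:prel} fixes notation.
Section~\ref{sect:group} introduces the group and proves the parity statement,
and Theorems~\ref{thm:pair} and~\ref{thm:2K2} are proved in
Section~\ref{sect:2K2}. Section~\ref{sect:lozin} is independent of these. It
gives brief proofs of the two other theorems stated in the introduction
of~\cite{BC}.

\section{Preliminaries}\label{sect:prel}

{\bf Graphs:} All graphs are finite and simple. We write $G[S]$ for the subgraph
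induced on $S$, and $N_G(v)$ and $N_G[v]$ for the open and closed neighbourhoods
of a vertex. An \emph{induced matching} is a set of pairwise disjoint edges with
no edge of $G$ joining two of them, and $\im(G)$ is the largest size of one. A
graph is \emph{$2K_2$-free} if $\im(G)\leq 1$.

{\bf Simplicial complexes:} Chains and cycles are taken in the augmented
oriented chain complex, so all homology is reduced.

\begin{lemma}\label{lem:top}
Suppose that the independent sets of $G$ have at most $n$ vertices, and that
$\Ind(G)$ carries a nonzero $(n-1)$-cycle over $\kk$. Then $\reg_{\kk}(G)=n$.
\end{lemma}
\begin{proof}
There are no faces of dimension $n$ or more. Hence the cycle is not a boundary,
and no subcomplex has homology above degree $n-1$.
\end{proof}

{\bf Groups:} Schreier's lemma says that a subgroup of finite index in a finitely
generated group is finitely generated. A group in which every square is trivial
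is abelian, so it is finite if it is finitely generated.

\section{Iterated squares and closed walks}\label{sect:group}

Fix $n\geq 1$, and consider words in the alphabet $[n]=\{1,\ldots,n\}$. Let $W_0$
be the set of all words, including the empty one, and put
\[
W_{d+1}:=\{u_1u_1\,u_2u_2\cdots u_ru_r\colon r\geq 0,\ u_1,\ldots,u_r\in W_d\}.
\]

\begin{definition}\label{def:group}
A \emph{relator} is a word $uu$ such that, for some $d\geq0$, the word $u$ lies
in $W_d$ and has at most $d+1$ distinct letters. Two words are \emph{equivalent}
if one can be turned into the other by inserting and deleting relators, as blocks
of consecutive letters. We write $\ol u$ for the class of $u$, and $\Gamma$ for
the set of classes, multiplied by concatenation.
\end{definition}

Let $s_i$ be the class of the letter $i$. The word $ii$ is a relator, so
$s_i^2=1$ and $\Gamma$ is a group generated by $s_1,\ldots,s_n$. Moreover,
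\begin{equation}\label{eq:trivial}
\ol u=1\quad\text{whenever $u\in W_d$ has at most $d$ distinct letters.}
\end{equation}
Indeed, such a word is empty if $d=0$, and is a concatenation of relators if
$d\geq 1$. For $i\in[n]$, let $\Gamma_i:=\langle s_j\colon j\neq i\rangle$.

\begin{lemma}\label{lem:group}
The group $\Gamma$ has the following properties.
\begin{itemize}
\item[$(i)$] It is finite.
\item[$(ii)$] There is a homomorphism $\ep\colon\Gamma\to\{\pm1\}$ with
$\ep(s_i)=-1$ for all $i$.
\item[$(iii)$] Erasing the letter $i$ from words defines a homomorphism
$\rho_i\colon\Gamma\to\Gamma_i$. It fixes $\Gamma_i$ pointwise, and
$\rho_i(\Gamma_j)\subseteq\Gamma_j$ for all $j$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Let $H_d:=\{\ol u\colon u\in W_d\}$. Then $H_0=\Gamma$, and $H_{d+1}$ is
the normal subgroup of $H_d$ generated by the squares of its elements. If $H_d$
is finitely generated, then $H_d/H_{d+1}$ is finite, and $H_{d+1}$ is finitely
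generated by Schreier's lemma. So all these quotients are finite, while
$H_n=\{1\}$ by~\eqref{eq:trivial}.

$(ii)$ Relators have even length.

$(iii)$ Erasing a letter commutes with concatenation. Hence it maps each $W_d$
into itself, and relators to relators. So $\rho_i$ is well defined, and the other
claims follow from $\rho_i(s_i)=1$ and $\rho_i(s_j)=s_j$ for $j\neq i$.
\end{proof}

Reading a word $u=i_1\cdots i_m$ from an element $g\in\Gamma$ produces the
\emph{walk}
\[
g\to gs_{i_1}\to gs_{i_1}s_{i_2}\to\cdots\to g\ol u,
\]
which is \emph{closed} if $\ol u=1$. Given $x,y\in[n]$, define
$f,h\colon\Gamma\to\{0,1\}$ by
\begin{equation}\label{eq:fh}
f(g)=1\iff \rho_x(g)\in\Gamma_y,\qquad h(g)=1\iff \rho_y(g)\in\Gamma_x.
\end{equation}
If $i\neq y$, then $\rho_x(s_i)\in\Gamma_y$, so $f(gs_i)=f(g)$. Thus $f$ can
change only at a step that reads the letter $y$. Likewise, $h$ can change only at
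a step that reads $x$. Call a step $g\to gs_i$ \emph{marked} if $f(g)=1$ and
$h(gs_i)\neq h(g)$.

\begin{proposition}\label{prop:parity}
Every closed walk has an even number of marked steps.
\end{proposition}
\begin{proof}
The word of a closed walk arises from the empty word by inserting and deleting
relators. Each move inserts or deletes a closed subwalk and leaves the other
steps unchanged. It is therefore enough to treat the walk of a relator $uu$, read
from an arbitrary element $g$. Say that $u\in W_d$ has at most $d+1$ distinct
letters.

{\it Case $1$.} The letter $x$ does not occur in $u$. Then $h$ is constant along
the walk, and no step is marked.

{\it Case $2$.} The letter $y$ does not occur in $u$. Then $f$ is constant along
the walk. So either no step is marked, or the marked steps are exactly those at
which $h$ changes. The latter are even in number, because the walk is closed.

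{\it Case $3$.} Both $x$ and $y$ occur in $u$. Erasing either one leaves a word of
$W_d$ with at most $d$ distinct letters, so $\rho_x(\ol u)=\rho_y(\ol u)=1$
by~\eqref{eq:trivial}. Hence $f(g\ol up)=f(gp)$ and $h(g\ol up)=h(gp)$ for all
$p\in\Gamma$. The two copies of $u$ therefore have their marked steps in the same
positions.
\end{proof}

\section{$2K_2$-free graphs of prescribed regularity}\label{sect:2K2}

The subgroups $\Gamma_1,\ldots,\Gamma_n$ are distinct. Indeed, $s_i\in\Gamma_j$
for $j\neq i$, whereas $s_i\notin\Gamma_i$, since $\rho_i(s_i)=1$ and
$\ep(s_i)=-1$.

\begin{definition}
The vertices of $G_n$ are the left cosets $g\Gamma_i$, where $g\in\Gamma$ and
$i\in[n]$. Two vertices are adjacent if they are disjoint as subsets of $\Gamma$.
\end{definition}

Left multiplication by an element of $\Gamma$ is an automorphism of $G_n$. The
graph has at least one edge, namely the one between $\Gamma_1$ and $s_1\Gamma_1$.

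\begin{example}
We have $G_1\cong K_2$. For $n=2$, the group $\Gamma$ is dihedral of order $8$,
and $G_2$ is the complement of the cycle $C_8$.
\end{example}

\begin{proposition}\label{prop:gapfree}
The graph $G_n$ is $2K_2$-free.
\end{proposition}
\begin{proof}
Suppose that the edges $AC$ and $BD$ form an induced matching. Then
$A\cap C=B\cap D=\emptyset$, while $A\cap B$, $B\cap C$, $C\cap D$ and $D\cap A$
are nonempty. After a translation we may assume that $1\in A\cap B$. Choose
$b\in B\cap C$, $c\in C\cap D$ and $a\in D\cap A$. For some $x,y,z,w\in[n]$ we
then have
\[
A=\Gamma_x,\qquad B=\Gamma_y,\qquad C=b\Gamma_z,\qquad D=a\Gamma_w.
\]
Take $f$ and $h$ as in~\eqref{eq:fh} for these $x$ and $y$. By
Lemma~\ref{lem:group}$(iii)$ we have $\rho_x(B)\subseteq B$. Since $\rho_x(a)=a$,
we also have $\rho_x(D)\subseteq D$, and $D$ misses $B$. The same reasoning
applies to $\rho_y$, $A$ and $C$. Therefore
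\[
f=1\text{ on }B,\qquad h=0\text{ on }C,\qquad
f=0\text{ on }D,\qquad h=1\text{ on }A.
\]

Any two elements of a coset $g\Gamma_i$ are joined by a walk inside that coset.
So we can walk from $1$ to $b$ inside $B$, then to $c$ inside $C$, then to $a$
inside $D$, and back to $1$ inside $A$. No step of the last three parts is marked,
because $h$ is constant on $C$ and on $A$, and $f$ vanishes on $D$. In the first
part, the marked steps are exactly those at which $h$ changes. Their number is
odd, since $h(1)=1$ and $h(b)=0$. This contradicts
Proposition~\ref{prop:parity}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:2K2}}]
The graph $G_n$ is finite by Lemma~\ref{lem:group} and $2K_2$-free by
Proposition~\ref{prop:gapfree}. Distinct cosets of one subgroup are adjacent, so
an independent set has at most $n$ vertices.

For $g\in\Gamma$, the cosets containing $g$ form an oriented simplex
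$\sigma_g:=[g\Gamma_1,\ldots,g\Gamma_n]$ of $\Ind(G_n)$. Distinct elements give
distinct simplices: an element of $\bigcap_i\Gamma_i$ is fixed by
$\rho_1\circ\cdots\circ\rho_n$, which erases every letter, so it equals $1$. Thus
\[
\zeta:=\sum_{g\in\Gamma}\ep(g)\,\sigma_g
\]
is a nonzero chain with coefficients $\pm1$ on its support. For each $i$, removing
the $i$-th vertex from $\sigma_g$ and from $\sigma_{gs_i}$ leaves the same ordered
face, because $s_i\in\Gamma_j$ for $j\neq i$. As $\ep(gs_i)=-\ep(g)$, the terms of
$\partial\zeta$ cancel in pairs.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:pair}}]
Let $m:=n-k+1$. Take the disjoint union of $G_m$ and $k-1$ single edges, and let
$G(n,k)$ be obtained by adding a vertex $v$ adjacent to all other vertices. This
graph is connected.

An induced matching that covers $v$ has only one edge. One that avoids $v$ has at
most one edge in each of the $k$ pieces, and choosing one edge from each piece
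does give an induced matching. Hence $\im(G(n,k))=k$.

The independent sets of $G(n,k)$ have at most $m+k-1=n$ vertices. Now let $\xi$ be
a nonzero cycle in the independence complex of a graph, and add a disjoint edge
$pq$ to the graph. The cones $p*\xi$ and $q*\xi$ both have boundary $\xi$, so
$p*\xi-q*\xi$ is a nonzero cycle of the next dimension. The $(m-1)$-cycle given by
Theorem~\ref{thm:2K2} is nonzero over every field. Applying this step to it $k-1$
times yields a nonzero $(n-1)$-cycle in $\Ind(G(n,k))$, and Lemma~\ref{lem:top}
completes the proof.
\end{proof}

We did not need the full statement that~\cite{BC} quotes from~\cite{JS}, namely
that flag orientable pseudomanifolds with no empty square exist in all
dimensions. It follows in a few more lines.

\begin{corollary}
The complex $\Ind(G_n)$ is an orientable pseudomanifold of dimension $n-1$.
\end{corollary}
\begin{proof}
We first show that pairwise intersecting cosets $A_1,\ldots,A_r$ have a common
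element. By induction and translation, we may assume that $A_1,\ldots,A_{r-1}$ are
among the subgroups $\Gamma_j$. Let $A_r$ be a coset of $\Gamma_i$. For
$a\in A_r$, the element $a\rho_i(a)^{-1}$ lies in $A_r$ and does not depend on
$a$. Choosing $a\in A_r\cap A_t$ shows that it lies in $A_t$, for each $t<r$.

So the facets are exactly the simplices $\sigma_g$. Composing the maps $\rho_j$
with $j\neq i$ shows that $\bigcap_{j\neq i}\Gamma_j=\{1,s_i\}$. Hence the face of
$\sigma_g$ opposite $g\Gamma_i$ lies in exactly one other facet, namely
$\sigma_{gs_i}$. The $s_i$ generate $\Gamma$, so the complex is strongly
connected, and $\zeta$ orients it.
\end{proof}

\section{Lozin operations and prime decompositions}\label{sect:lozin}

In this section we fix a field and use three standard facts. Regularity does not
increase on passing to an induced subgraph. It is additive over disjoint unions,
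by the K\"unneth formula for joins. Finally, the Mayer-Vietoris sequence gives,
for every vertex $v$,
\begin{equation}\label{eq:MV}
\reg(G)\leq\max\{\reg(G-v),\ \reg(G-N_G[v])+1\}.
\end{equation}
In particular, adding a vertex raises the regularity by at most one.

Let $x$ be a vertex of $G$, and split $N_G(x)$ into disjoint sets $Y$ and $Z$. The
\emph{Lozin transform}~\cite{VVL} is the graph $L$ obtained from $U:=G-x$ by
adding a path $y-a-b-z$, then joining $y$ to all of $Y$ and $z$ to all of $Z$.

\begin{theorem}[{\cite[Theorem 1.2]{BC}}]
$\reg(L)=\reg(G)+1$.
\end{theorem}
\begin{proof}
We first compute the homology of $\Ind(L)$ by the star cluster argument of
Barmak~\cite{JB}. Let $\st(v)$ be the complex of sets $F$ such that $F\cup\{v\}$
is independent in $L$. The complex $K:=\st(y)\cup\st(b)$ is acyclic, since it is a
union of two cones whose intersection is a cone. We have $\Ind(L)=\st(a)\cup K$.
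The intersection $\st(a)\cap K$ consists of the independent subsets of
$V(U)\cup\{z\}$ that miss $Y$ if they contain $z$. This is $\Ind(G)$ with $x$
renamed $z$. By Mayer-Vietoris,
\begin{equation}\label{eq:shift}
\widetilde H_{j+1}(\Ind(L))\cong\widetilde H_j(\Ind(G))\quad\text{for all }j.
\end{equation}

Put $r:=\reg(G)$. The induced subgraphs of $L$ containing the whole path are the
Lozin transforms of the induced subgraphs of $G$ containing $x$,
so~\eqref{eq:shift} applies to each of them. Also, $L-\{y,z\}$ is the disjoint
union of $U$ and an edge. These two facts give $\reg(L)\geq r+1$.

For the reverse inequality, it remains to bound the induced subgraphs that miss a
vertex of the path. By symmetry, it suffices to show that $\reg(M)\leq r+1$ for
$M=L-b$ and for $M=L-z$. Up to isolated vertices, $M-y$ is $U$ together with one
more vertex or one disjoint edge, so $\reg(M-y)\leq r+1$. Up to isolated vertices,
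$M-N_M[y]$ is isomorphic to $G-Y$ or to $U-Y$, so its regularity is at most $r$.
Now apply~\eqref{eq:MV} at $y$.
\end{proof}

A connected graph is \emph{prime} if deleting any vertex lowers its regularity.
The last result is already elementary in~\cite{BC}, and we record the argument for
completeness.

\begin{theorem}[{\cite[Theorem 1.1]{BC}}]
The regularity of $G$ is the maximum of $\sum_i\reg(H_i)$, taken over all families
$\{H_i\}$ of vertex disjoint prime induced subgraphs with no edges between them.
\end{theorem}
\begin{proof}
Each such sum is the regularity of an induced subgraph, so it is at most
$\reg(G)$. Conversely, choose a minimal induced subgraph with the same regularity
as $G$. By additivity, its components are prime and their regularities add up to
$\reg(G)$.
\end{proof}

\section{Conclusion}\label{sect:concl}

Our construction is short, but its graphs are large. The proof of
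Lemma~\ref{lem:group} bounds the order of $\Gamma$ only by a tower of exponentials
whose height grows with $n$. In the other direction, Dao, Huneke and
Schweig~\cite{DHS} proved that the regularity of a $2K_2$-free graph is at most
logarithmic in its number of vertices. We do not narrow this gap; see
also~\cite{CKV}.

\begin{problem}
What is the least number of vertices of a $2K_2$-free graph of regularity $n$?
\end{problem}

\end{document}
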